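\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem*{teo*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Lagrange's four squares in deterministic\\ polynomial time on average}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm which writes every positive integer $n$ as a sum of four squares, and whose mean running time over $n\le X$ is polynomial in $\log X$. It takes polynomial time on all but $X^{7/8}(\log X)^{O(1)}$ of these integers, and time $O(n^{1/10+\eps})$ in the worst case. The polynomial-time algorithms for general $n$, which go back to Rabin and Shallit, need random bits. Our method reduces the problem to an integer of half the length and extracts the missing bits from the other half of the input. Its analysis combines the circle method with the recent zero-free half-plane $\re w>7/8$ for Dirichlet $L$-functions.
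\end{abstract}

{\small
\noindent\textbf{Mathematics Subject Classification (2020)} 11Y16, 11E25, 11P32, 68Q25.

\noindent\textbf{Keywords} Sums of squares, derandomisation, exceptional sets, ternary lattices.}

\section*{Introduction}

By Lagrange's theorem, every positive integer $n$ is a sum of four squares, that is, the norm of an integral quaternion. Since the Hurwitz order has class number one, such a quaternion is quickly obtained from a solution of $u^2+v^2\equiv-1\bmod n$. The classical proofs find this solution by factoring $n$ and applying the pigeonhole principle, and so they do not lead to a fast algorithm.

The computational problem has been studied by several authors. Rabin and Shallit \cite{RS} gave randomised algorithms running in expected polynomial time, and Pollack and Trevi\~no \cite{PT} improved the unconditional running time. For \emph{prime} $n$ there are deterministic polynomial-time algorithms, due to Schoof \cite{Sch} and Bumby \cite{Bum}. For general $n$ the randomised algorithms look for an auxiliary prime in a set depending on $n$, and it is an open problem to remove the random bits from this search. Trying the candidates in order works in practice, but even the generalised Riemann hypothesis is not known to bound their number by a power of $\log n$. As far as we know, the best deterministic bound so far comes from factoring $n$, which takes time $O(n^{1/5+\eps})$ by \cite{Har}, and no deterministic algorithm was known to have polynomial mean running time.

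Here we solve the average-case form of the problem. The main results (Theorem \ref{main} and Corollary \ref{mean}) are collected in the next statement.

\begin{teo*}
There are a deterministic algorithm and a constant $C$ with the following properties. On every input $n\ge1$ the algorithm returns integers $x_1,\dots,x_4$ with $n=x_1^2+x_2^2+x_3^2+x_4^2$, and its running time $t(n)$ satisfies, for $X\geq 2$,
\begin{enumerate}[$(a)$]
\item $t(n)\le C(\log 3n)^C$ for all but $O(X^{7/8}(\log X)^C)$ integers $n\le X$,
\item $t(n)\ll_\eps n^{1/10+\eps}$ for every $n$ and every $\eps>0$,
\item $X^{-1}\sum_{n\le X}t(n)\ll(\log X)^C$.
\end{enumerate}
\end{teo*}

We do not obtain polynomial time in the worst case, which remains open. The time bounds use the theorem, from the 2026 preprint \cite{OAI}, that Dirichlet $L$-functions have no zeros of real part greater than $7/8$. Remark \ref{classical} says what is left if one uses only older results.

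We bring together two earlier ideas. One is the proposal in \cite{RS} to write $n=x^2+z^2+p$ with $p$ a prime sum of two squares. The other, due to Goldreich and Wigderson \cite{GW}, is to extract the random bits of an algorithm from its own input. Their argument needs random strings that work for many inputs at once, whereas the good pairs $(x,z)$ depend on $n$. We therefore fix $x$ near $\sqrt n$. The good values of $z$ then depend only on $b=n-x^2$, and once $b$ is given, $x$ is still free to serve as the source of the bits.

For this to work the good values of $z$ must be plentiful. Davenport and Heilbronn \cite{DH} showed that almost every $b$ is the sum of a prime and a square. Miech \cite{Mie} proved the expected asymptotic formula with a logarithmic saving in the exceptional set. Br\"unner, Perelli and Pintz \cite{BPP} saved a power for the existence of a representation, and Mikawa \cite{Mik} treated the problem under the generalised Riemann hypothesis. By the circle method, as in these works, we prove the version that we need.

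\begin{teo*}
For all but $N^{3/4}(\log N)^{O(1)}$ integers $b\in[N/12,N]$, there are $\gg\sqrt N/(\log N)^2$ integers $z\ge0$ such that $b-z^2$ is prime.
\end{teo*}

The inputs on which the search fails are treated by factoring $b$ and using Dirichlet's proof of the three-square theorem, whose algorithmic side was studied by Pollack and Schorn \cite{PS}. This does not affect the mean because $\frac78+\frac1{10}<1$.

The paper is arranged as follows. Section \ref{S1} states the results that we quote. In section \ref{S2} we count representations as a prime plus a square. In section \ref{S3} we describe the algorithm and prove the main results. Section \ref{S4} records a consequence for sums of three squares, and section \ref{S5} works through an example.

\subsection*{Notation}
Time is measured in bit operations, and polynomial time means polynomial in the length of the input. The letter $p$ denotes a prime, $e(\alpha):=e^{2\pi i\alpha}$, and $\Lambda,\mu,\varphi$ are the functions of von Mangoldt, M\"obius and Euler. We put $\delta(\chi)=1$ if the Dirichlet character $\chi$ is principal and $\delta(\chi)=0$ otherwise. A starred sum runs over primitive characters, including the character modulo $1$. Implied constants are absolute, apart from a possible dependence on $\eps$.

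\section{$L$-functions, extractors and basic algorithms}\label{S1}

\subsection{Zeros of Dirichlet $L$-functions}

\begin{teo}[{\cite{OAI}}]\label{qrh}
For every Dirichlet character $\chi$, the function $L(w,\chi)$ has no zeros with $\re w>7/8$. \qed
\end{teo}

By the functional equation, the non-trivial zeros of a primitive $L$-function then satisfy $1/8\le\re\rho\le7/8$. Let $N(\sigma,H,\chi)$ be the number of zeros with $\re\rho\ge\sigma$ and $|\im\rho|\le H$. The following is a weak form of \cite[Theorem 12.2]{Mon}.

\begin{teo}\label{density}
For $Q\ge1$, $H\ge2$ and $1/2\le\sigma\le1$,
\[
\sum_{r\le Q}\ \sideset{}{^*}\sum_{\chi\bmod r}N(\sigma,H,\chi)\ll(Q^2H)^{5(1-\sigma)/2}(\log QH)^{14}.
\]
\end{teo}

We shall use two standard consequences of a zero-free half-plane.

\begin{lemma}\label{conseq}
Let $\chi$ be a character modulo $q$.
\begin{enumerate}[$(a)$]
\item For $y\ge2$ we have $\sum_{m\le y}\Lambda(m)\chi(m)=\delta(\chi)y+O(y^{7/8}\log^2(qy))$.
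\item If $\chi$ is not principal and $\re w\ge15/16$, then $1/L(w,\chi)\ll(q(|\im w|+2))^\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(a)$ follows from the explicit formula as in \cite[Ch.~20]{Dav}, with $|y^\rho|\le y^{7/8}$ in place of $|y^\rho|=y^{1/2}$. Part $(b)$ is Littlewood's argument. Put $\lambda=\log(q(|t|+2))$. On the disc $|w-2-it|\le1.12$ the function $\log L(w,\chi)$ is holomorphic and its real part is at most $O(\lambda)$. By the Borel--Carath\'eodory inequality it is $O(\lambda)$ on the concentric disc of radius $1.11$, and it is bounded on that of radius $1/2$. The three circles theorem gives $\log L(w,\chi)\ll\lambda^\kappa$ on the disc of radius $17/16$, for an absolute $\kappa<1$. This proves $(b)$, the case $\re w\geq 2$ being trivial.
\end{proof}

\subsection{Extractors}

We identify $\{0,1\}^m$ with the integers in $[0,2^m)$.

\begin{defn}
A map $E:\{0,1\}^\nu\times\{0,1\}^d\to\{0,1\}^m$ is a \emph{$(k,\epsilon)$-extractor} if $E(x,y)$ is within statistical distance $\epsilon$ of the uniform distribution whenever $x$ is a random variable taking each value with probability at most $2^{-k}$, and $y$ is uniform and independent of $x$.
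\end{defn}

\begin{teo}[{Guruswami, Umans and Vadhan \cite[Theorem 1.5]{GUV}}]\label{guv}
For all positive integers $k\le\nu$ and $m\le3k/4$, and all $0<\epsilon<1$, there is a $(k,\epsilon)$-extractor with $d=O(\log(\nu/\epsilon))$, computable uniformly in time polynomial in $\nu$ and $\log(1/\epsilon)$. \qed
\end{teo}

\begin{lemma}\label{hit}
Let $E$ be a $(k,\epsilon)$-extractor and let $Z\subseteq\{0,1\}^m$ satisfy $\#Z>\epsilon2^m$. Then fewer than $2^k$ strings $x$ have $E(x,y)\notin Z$ for every $y$.
\end{lemma}

\begin{proof}
Otherwise take $x$ uniform among these strings. Then $E(x,y)$ lies in $Z$ with probability $0$, while a uniform string does so with probability greater than $\epsilon$.
\end{proof}

\subsection{Deterministic algorithms}

\begin{lemma}\label{tools}
The following tasks can be carried out deterministically.
\begin{enumerate}[$(a)$]
\item Testing primality, in polynomial time.
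\item Factoring an integer $b$, in time $O(b^{1/5+\eps})$.
\item Finding a square root of a given square modulo $p$, in polynomial time.
\item Writing a prime $p\not\equiv3\bmod4$ as a sum of two squares, in polynomial time.
\item Finding an orthonormal basis of a positive definite integral lattice of rank $3$ and determinant $1$ from a Gram matrix, in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts $(a)$, $(b)$ and $(d)$ are proved in \cite{AKS}, \cite{Har} and \cite{Sch}. By Lemma \ref{conseq}$(a)$ the least quadratic non-residue modulo an odd $p$ is $O(\log^{17}p)$. Given a non-residue, the Tonelli--Shanks algorithm is deterministic, and this proves $(c)$. For $(e)$, the lattices in question form a single class, that of $\Z^3$ (Gauss). The algorithm of \cite{LLL} finds a basis whose squared lengths have product at most $8$. Only finitely many Gram matrices have this property, and a fixed table finishes the computation.
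\end{proof}

\section{Sums of a prime and a square}\label{S2}

For an integer $b\ge1$ we define
\[
Z(b):=\{z\in\Z\mid z\ge0,\ b-z^2\text{ is prime}\}.
\]
The aim of this section is to show that $Z(b)$ is rarely small (Theorem \ref{many}). Let $N$ be large and put
\[
\LL:=\log N,\qquad P:=N^{1/4},\qquad R:=P\LL^4.
\]
For real $\eta$ we write $s:=1/N-2\pi i\eta$, and we take principal values for the powers of $s$. Consider the series
\[
S(\alpha):=\sum_{m\ge1}\Lambda(m)e^{-m/N}e(m\alpha),\qquad
T(\alpha):=\sum_{z\in\Z}e^{-z^2/N}e(z^2\alpha).
\]
The $b$-th Fourier coefficient of $ST$ is $e^{-b/N}r(b)$, where $r(b):=\sum_{z^2<b}\Lambda(b-z^2)$.

\begin{defn}
The \emph{major arcs} consist of the points $\alpha=a/q+\eta\in\mathbb{R}/\Z$ with $(a,q)=1$, $1\le q\le P$ and $|\eta|\le R/(qN)$. They are disjoint, because $2PR<N$. On such an arc we put
\[
F(\alpha):=\sqrt\pi\,\frac{\mu(q)G(a,0;q)}{q\varphi(q)}\,s^{-3/2},
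\qquad\text{where }G(a,j;q):=\sum_{u\bmod q}e\Big(\frac{au^2+ju}{q}\Big),
\]
and elsewhere we put $F(\alpha):=0$.
\end{defn}

Note that $qN|s|\le8R$ on the major arcs. We first show that $F$ approximates $ST$ in mean square, and then we compute its Fourier coefficients.

\begin{lemma}\label{theta}
Let $\alpha=a/q+\eta$ with $(a,q)=1$, $q\le\sqrt N$ and $|\eta|\le1/(q\sqrt N)$. Then $T(\alpha)\ll(q|s|)^{-1/2}$. On the major arcs, moreover,
$T(\alpha)=q^{-1}G(a,0;q)\sqrt{\pi/s}+O(N^{-10})$.
\end{lemma}

\begin{proof}
Poisson summation in each class modulo $q$ gives
\[
T(\alpha)=\frac1q\sqrt{\frac\pi s}\ \sum_{j\in\Z}G(a,j;q)\exp\Big(-\frac{\pi^2j^2}{q^2s}\Big).
\]
Here $|G(a,j;q)|\le\sqrt{2q}$ and $\re(1/(q^2s))=1/(Nq^2|s|^2)$. The last quantity is at least $1/64$ under the hypothesis of the lemma, and at least $N/(64R^2)$ on the major arcs.
\end{proof}

For a primitive character $\chi$ we define
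$W(\chi,s):=\sum_{m\ge1}\Lambda(m)\chi(m)e^{-ms}-\delta(\chi)/s$.

\begin{lemma}\label{zeros}
If $1\le Q\le P$ and $QN|s|\le8R$, then
\[
\sum_{r\le Q}\ \sideset{}{^*}\sum_{\chi\bmod r}|W(\chi,s)|^2\ll QN^{7/4}\LL^{O(1)}.
\]
\end{lemma}

\begin{proof}
Put $U:=N|s|$, so that $1\le U\le8R$. Since $\pi/2-|\arg s|\ge\re s/|s|=1/U$, Stirling's formula gives, for $w=\sigma+it$ with $1/16\le\sigma\le2$,
\begin{equation}\label{stirling}
\Gamma(w)s^{-w}\ll(N/U)^\sigma(1+|t|)^{\sigma-1/2}e^{-|t|/U}
\ll U^{-1/2}N^{\max(\sigma,1/2)}e^{-|t|/(2U)}.
\end{equation}
We start from the formula
\[
\sum_{m\ge1}\Lambda(m)\chi(m)e^{-ms}=-\frac1{2\pi i}\int_{\re w=2}\frac{L'}{L}(w,\chi)\,\Gamma(w)s^{-w}\,dw
\]
and move the line of integration to $\re w=1/16$. This line is at distance at least $1/16$ from all zeros and poles, so $L'/L\ll\log(r(|t|+2))$ on it. By the first bound in \eqref{stirling}, the new integral is $\ll N^{1/16}U^{1/2}\LL\ll N^{1/4}$. Hence
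\[
W(\chi,s)=-\sum_\rho\Gamma(\rho)s^{-\rho}+O(N^{1/4}),
\]
where $\rho$ runs over the non-trivial zeros, with multiplicity.

Put $H:=U\LL^2$. There are $O(\log(r(|t|+2)))$ zeros with $|\im\rho-t|\le1$, so those with $|\im\rho|>H$ contribute $O(1)$. Let $\mathcal Z_\chi$ be the multiset of zeros with $\re\rho\ge1/2$ and $|\im\rho|\le H$. It has $O(U\LL^3)$ elements. The second bound in \eqref{stirling} and the symmetry $\rho\mapsto1-\overline\rho$ give
\[
W(\chi,s)\ll U^{-1/2}\sum_{\rho\in\mathcal Z_\chi}N^{\re\rho}+N^{1/4}.
\]
By H\"older's inequality with exponents $4$ and $4/3$,
\begin{equation}\label{holder}
|W(\chi,s)|^2\ll U^{-1/2}\LL^{3/2}V_\chi^{3/2}+N^{1/2},
\qquad\text{where }V_\chi:=\sum_{\rho\in\mathcal Z_\chi}N^{\frac43\re\rho}.
\end{equation}

Now let $M:=Q^2H$. Then $M\le8N^{1/2}\LL^6$, and so $M^{5/2}\le N^{4/3}$. By Theorem \ref{qrh} the real parts that occur lie in $[1/2,7/8]$. We cut this interval into $O(\LL)$ pieces of length at most $1/\LL$ and apply Theorem \ref{density}. Summing over the characters in the statement, we find
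\[
\sum_\chi V_\chi\ll\LL^{15}\max_{1/2\le\sigma\le7/8}M^{5(1-\sigma)/2}N^{4\sigma/3}=\LL^{15}M^{5/16}N^{7/6}.
\]
Therefore $\sum_\chi V_\chi^{3/2}\le(\sum_\chi V_\chi)^{3/2}\ll M^{15/32}N^{7/4}\LL^{O(1)}$. Since $M^{15/32}\le M^{1/2}=QU^{1/2}\LL$, and there are at most $Q^2$ characters, the lemma follows from \eqref{holder}.
\end{proof}

\begin{prop}\label{L2}
We have $\int_0^1|S(\alpha)T(\alpha)-F(\alpha)|^2\,d\alpha\ll N^{7/4}\LL^{O(1)}$.
\end{prop}

\begin{proof}
By Dirichlet's approximation theorem every $\alpha$ can be written as in Lemma \ref{theta}. Outside the major arcs either $q>P$ or $|\eta|>R/(qN)$. In both cases $q|s|\ge P/N$, and so $|T|^2\ll N/P$. Since $\int_0^1|S|^2\ll N\LL$ by Parseval's identity, this region contributes $O(N^{7/4}\LL)$.

On the major arcs put $\Delta:=S(a/q+\eta)-\mu(q)/(\varphi(q)s)$. By Lemma \ref{theta} we have $ST-F=\Delta T+O(N^{-9})$. Let $\tau(\chi)$ be the Gauss sum of a character $\chi$ modulo $q$, and let $\chi^*$ be the primitive character inducing $\chi$. Recall that $|\tau(\chi)|\le\sqrt q$, that $\tau(\chi)=\mu(q)$ for the principal character, and that $\varphi(q)e(am/q)=\sum_\chi\tau(\overline\chi)\chi(am)$ when $(m,q)=1$. The powers of the primes dividing $q$ contribute $O(\LL^2)$ to our sums. Thus
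\[
\Delta=\frac1{\varphi(q)}\sum_{\chi\bmod q}\tau(\overline\chi)\chi(a)\big(W(\chi^*,s)+O(\LL^2)\big)+O(\LL^2),
\]
where the inner error terms do not depend on $a$. By orthogonality and Lemma \ref{theta},
\[
\sum_{\substack{a\bmod q\\(a,q)=1}}|\Delta T|^2\ll\frac1{|s|}\Big(\frac1{\varphi(q)}\sum_{\chi\bmod q}|W(\chi^*,s)|^2+\LL^4\Big).
\]
For fixed $\eta$ with $|\eta|\le R/N$, we sum this over $q\le Q_\eta:=\min(P,R/(N|\eta|))$. A primitive character of conductor $r$ receives the total weight $\sum_{q\le Q_\eta,\,r\mid q}1/\varphi(q)\ll\LL^2/r$. We apply Lemma \ref{zeros} to the ranges $Q/2<r\le Q$, with $Q=Q_\eta,Q_\eta/2,\dots$, and obtain the bound $|s|^{-1}N^{7/4}\LL^{O(1)}$. Finally $\int_{|\eta|\le R/N}|s|^{-1}d\eta\ll\LL$.
\end{proof}

\begin{prop}\label{coefficient}
If the integer $b\in[N/12,N]$ is not a square, then the real number $\widehat F(b):=\int_0^1F(\alpha)e(-b\alpha)\,d\alpha$ satisfies $\widehat F(b)\ge c\sqrt N/\LL$, for an absolute constant $c>0$.
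\end{prop}

\begin{proof}
Let $\chi:=\left(\frac{4b}{\cdot}\right)$ be the Kronecker symbol, a non-principal real character modulo $4b$. The sum
\[
\sum_{\substack{a\bmod q\\(a,q)=1}}G(a,0;q)e(-ab/q)=\sum_{u\bmod q}\ \sum_{\substack{a\bmod q\\(a,q)=1}}e\Big(\frac{a(u^2-b)}q\Big)
\]
is multiplicative in $q$. At a prime $p$ its value is $p\,(\#\{u\bmod p\mid u^2\equiv b\}-1)=p\chi(p)$, so it equals $q\chi(q)$ for square-free $q$. Fourier inversion of $\Gamma(3/2)s^{-3/2}=\int_0^\infty u^{1/2}e^{-us}du$ gives
\[
\sqrt\pi\int_{-\infty}^\infty s^{-3/2}e(-b\eta)\,d\eta=2\sqrt b\,e^{-b/N},
\]
and the range $|\eta|>R/(qN)$ contributes $O((qN/R)^{1/2})$. Since $\sum_{q\le P}\sqrt q/\varphi(q)\ll\sqrt P$, we get
\[
\widehat F(b)=2\sqrt b\,e^{-b/N}\,\mathfrak S+O(\sqrt N/\LL^2),
\qquad\text{where }\mathfrak S:=\sum_{q\le P}\frac{\mu(q)\chi(q)}{\varphi(q)}.
\]

It remains to bound $\mathfrak S$ from below. For $\re w>0$ we have
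\[
\sum_{q\ge1}\frac{\mu(q)\chi(q)}{\varphi(q)q^w}=\frac{K(w)}{L(1+w,\chi)},\qquad
K(w):=\prod_{p>2}\Big(1-\frac{\chi(p)p^{-w}}{p(p-1)(1-\chi(p)p^{-1-w})}\Big).
\]
The product $K(w)$ is holomorphic and uniformly bounded for $\re w\ge-1/16$, and $K(0)\ge\prod_{p>2}(1-(p-1)^{-2})>0$. We use Perron's formula on the line $\re w=1/\LL$, truncated at height $P$, with error $O(\LL^3/P)$. Then we move the line to $\re w=-1/16$. By Lemma \ref{conseq}$(b)$,
\[
\mathfrak S=\frac{K(0)}{L(1,\chi)}+O(P^{-1/16}N^\eps).
\]
The classical bounds $0<L(1,\chi)\ll\LL$ finish the proof.
\end{proof}

\begin{teo}\label{many}
For all but $N^{3/4}\LL^{O(1)}$ integers $b\in[N/12,N]$ we have $\#Z(b)\gg\sqrt N/\LL^2$.
\end{teo}

\begin{proof}
By Bessel's inequality and Proposition \ref{L2}, the number of $b\geq 1$ with $|e^{-b/N}r(b)-\widehat F(b)|>\sqrt N/\LL^2$ is at most $N^{3/4}\LL^{O(1)}$. We discard these integers and also the squares. For the remaining ones, Proposition \ref{coefficient} gives $r(b)\gg\sqrt N/\LL$. There are $O(N^\eps)$ values of $z$ for which $b-z^2$ is a square, and $O(N^{1/3})$ for which it is a higher power of a prime. Hence $r(b)\le2\LL\,\#Z(b)+O(N^{1/3}\LL)$, and the result follows.
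\end{proof}

\section{A method for finding four squares without random bits}\label{S3}

We now describe the algorithm. It has a fast first stage, which rarely fails (Proposition \ref{first}), and a slower second stage, which always succeeds (Proposition \ref{second}).

\subsection{Splitting the input}

A representation of $n$ gives one of $4n$ by doubling. So we first divide $n$ by the largest possible power of $4$, and from now on we assume that $4\nmid n$. Define $h$ by $4^h\le n<4^{h+1}$. We also assume that $h\ge64$, since the finitely many other inputs can be treated by exhaustive search.

\begin{defn}\label{split}
Let $x$ be the element of $\{\lfloor\sqrt n\rfloor-1,\lfloor\sqrt n\rfloor-2\}$ which is odd if $n\equiv3\bmod4$ and even otherwise. Put $b:=n-x^2$. We call $(x,b)$ the \emph{splitting} of $n$.
\end{defn}

The splitting determines $n$. From $\sqrt n-3<x\le\sqrt n-1$ and the choice of parity we see that
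\begin{equation}\label{sizes}
0\le x<2^{h+1},\qquad2^h\le b\le12\cdot2^h,\qquad b\equiv1\text{ or }2\bmod4.
\end{equation}
Each of the two stages tries to write $b$ as a sum of three squares.

\subsection{The first stage}

Let $E_h$ be the extractor of Theorem \ref{guv} with parameters
\[
\nu=h+1,\qquad k=\lfloor3h/4\rfloor,\qquad m=\lceil h/2\rceil+2,\qquad\epsilon=h^{-3}.
\]
The condition $m\le3k/4$ holds because $h\ge64$. The number of seeds $y$ is $h^{O(1)}$.

For each seed $y$ in turn, we compute $z:=E_h(x,y)$ and test whether $p:=b-z^2$ is a positive prime. If it is, then $p\not\equiv3\bmod4$ by \eqref{sizes}. In that case we compute $p=u^2+v^2$ and return
\[
n=x^2+z^2+u^2+v^2.
\]
If no seed gives a prime, we say that the first stage \emph{fails}. By Lemma \ref{tools}$(a)$ and $(d)$, this stage always takes polynomial time.

\begin{prop}\label{first}
The first stage fails for at most $(4^h)^{7/8}h^{O(1)}$ of the integers $n\in[4^h,4^{h+1})$ with $4\nmid n$.
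\end{prop}

\begin{proof}
We may assume that $h$ is large. We count the splittings $(x,b)$ for which the stage fails. Put $N:=12\cdot2^h$. Then $\sqrt N<2^m\ll\sqrt N$, and in particular $Z(b)\subseteq\{0,1\}^m$.

By Theorem \ref{many}, at most $2^{3h/4}h^{O(1)}$ values of $b$ satisfy $\#Z(b)\le h^{-3}2^m$. Each of them is paired with at most $2^{h+1}$ values of $x$.

Now fix any other value of $b$. The set $Z(b)$ does not depend on $x$, and the stage fails exactly when $E_h(x,y)\notin Z(b)$ for every $y$. By Lemma \ref{hit} this happens for fewer than $2^{3h/4}$ values of $x$. There are at most $N$ such values of $b$.

Altogether there are at most $2^{7h/4}h^{O(1)}$ failing pairs.
\end{proof}

\subsection{The second stage}

The following two lemmas are a form of Dirichlet's argument for the three-square theorem (cf.\ \cite{PS}). The first one turns two congruences into a representation, using the fact that the relevant lattices form a single class.

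\begin{lemma}\label{glue}
Let $d,\ell$ be coprime positive integers, and let $u,w$ be integers with
\[
u^2\equiv-d\bmod\ell,\qquad w^2\equiv-\ell\bmod d.
\]
From these data one can write $d$ as a sum of three squares in deterministic polynomial time.
\end{lemma}

\begin{proof}
Put $v:=(u^2+d)/\ell$, and let $M_0$ be the lattice with basis $f_0,f_1,f_2$ and Gram matrix
\[
\begin{pmatrix}d&0&0\\0&\ell&u\\0&u&v\end{pmatrix}.
\]
It is integral and positive definite, of determinant $d^2$. The vector $g:=(wf_0-uf_1+\ell f_2)/d$ satisfies
\[
\langle g,f_0\rangle=w,\qquad\langle g,f_1\rangle=0,\qquad\langle g,f_2\rangle=1,\qquad\langle g,g\rangle=(w^2+\ell)/d.
\]
So $M_1:=M_0+\Z g$ is integral. Since $(\ell,d)=1$, the index $[M_1:M_0]$ is $d$, and $M_1$ has determinant $1$. We compute a basis of $M_1$ by Hermite reduction, and then an orthonormal basis by Lemma \ref{tools}$(e)$. The coordinates of $f_0$ in this basis are three integers whose squares add up to $d$.
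\end{proof}

\begin{defn}
Let $d\equiv1$ or $2\bmod4$ be positive, with odd part $d'$. A prime $\ell\nmid d$ is \emph{admissible} for $d$ if:
\begin{enumerate}[$(i)$]
\item $-\ell$ is a square modulo $d'$,
\item $\ell\equiv5\bmod8$ when $d\equiv6\bmod8$, and $\ell\equiv1\bmod8$ otherwise.
\end{enumerate}
\end{defn}

\begin{lemma}\label{reciprocity}
If $\ell$ is admissible for $d$, then both congruences of Lemma \ref{glue} are soluble.
\end{lemma}

\begin{proof}
The second one is soluble by $(i)$, since $d=d'$ or $d=2d'$. As $\ell\equiv1\bmod4$, quadratic reciprocity gives
$\left(\frac{-d'}\ell\right)=\left(\frac\ell{d'}\right)=\left(\frac{-1}{d'}\right)$.
If $d$ is odd, this equals $1$. If $d$ is even, it equals $\left(\frac2\ell\right)$ by $(ii)$. In both cases $\left(\frac{-d}\ell\right)=1$.
\end{proof}

\begin{prop}\label{second}
A positive integer $b\equiv1$ or $2\bmod4$ can be written as a sum of three squares in deterministic time $O(b^{1/5+\eps})$.
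\end{prop}

\begin{proof}
We factor $b$ by Lemma \ref{tools}$(b)$ and write $b=f^2d$ with $d$ square-free. Then $f$ is odd, so $d\equiv1$ or $2\bmod4$. It is enough to represent $d$.

Let $\omega$ be the number of prime factors of $d'$. The admissible primes are those in one coset $\mathcal C$ of the subgroup of squares in $(\Z/8d'\Z)^\times$, which has index $2^{\omega+2}$. By orthogonality of characters and Lemma \ref{conseq}$(a)$,
\[
\sum_{p\le y,\ p\in\mathcal C}\log p=2^{-\omega-2}y+O(y^{7/8}\log^2(8dy)).
\]
Since $2^\omega\ll d^{\eps/16}$, the right-hand side is positive for some $y\ll d^\eps$. We find the least admissible prime $\ell$ by trying the integers in order. Each trial needs a primality test and $\omega$ Legendre symbols. We then compute $u$ and $w$ by Lemma \ref{reciprocity}, Lemma \ref{tools}$(c)$ and the Chinese remainder theorem, and we apply Lemma \ref{glue}.
\end{proof}

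\subsection{The running time}

The algorithm removes powers of $4$, computes the splitting and runs the first stage. If this fails, it applies Proposition \ref{second} to $b$. Let $t(n)$ be its running time on an arbitrary input $n\ge1$.

\begin{teo}\label{main}
The algorithm writes every $n\ge1$ as a sum of four squares. There is a constant $C$ such that, for $X\ge2$,
\begin{enumerate}[$(a)$]
\item $t(n)\le C(\log3n)^C$ for all but $O(X^{7/8}(\log X)^C)$ integers $n\le X$,
\item $t(n)\ll n^{1/10+\eps}$ for every $n$.
\end{enumerate}
\end{teo}

\begin{proof}
The output is correct by construction. Since $b\ll\sqrt n$, part $(b)$ follows from Proposition \ref{second}. The running time is polynomial unless the first stage fails. Summing Proposition \ref{first} over $h$, we see that it fails for $\ll Y^{7/8}(\log 3Y)^{O(1)}$ integers $n\le Y$ with $4\nmid n$. Summing again over $Y=X/4^j\geq 1$ gives $(a)$.
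\end{proof}

\begin{cor}\label{mean}
We have $X^{-1}\sum_{n\le X}t(n)\ll(\log X)^C$.
\end{cor}

\begin{proof}
The integers excluded in Theorem \ref{main}$(a)$ contribute $\ll X^{7/8+1/10+2\eps}=X^{39/40+2\eps}$ to the sum, and the others contribute $\ll X(\log X)^C$.
\end{proof}

\begin{remark}\label{classical}
Theorem \ref{qrh} enters only in the time bounds. The algorithm terminates with a correct answer by Dirichlet's theorem on primes in progressions. If in the proof of Proposition \ref{first} we use Miech's theorem \cite{Mie} in place of Theorem \ref{many}, we find independently of \cite{OAI} that the time is polynomial for all but $O_A(X/(\log X)^A)$ integers $n\le X$, for every $A>0$. This weaker bound does not suffice for Corollary \ref{mean}.
\end{remark}

\section{Application to sums of three squares}\label{S4}

Rabin and Shallit \cite{RS} also gave a randomised algorithm for three squares, depending on a conjecture about the primes $b-z^2$. Pollack and Schorn \cite{PS} gave one depending on the extended Riemann hypothesis. We record that Theorem \ref{qrh} is enough for the approach of \cite{PS}. No further idea is involved.

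\begin{cor}
Every positive integer not of the form $4^j(8i+7)$ can be written as a sum of three squares by a randomised algorithm in expected polynomial time.
\end{cor}

\begin{proof}
It is enough to treat large $d$ with $d\not\equiv0,4,7\bmod8$. Let $d'$ be the odd part of $d$. If $d\equiv1$ or $2\bmod4$, we look for an admissible prime $p\equiv-1\bmod d'$ and put $\ell=p$. If $d\equiv3\bmod8$, we look for a prime $p\equiv1\bmod8$ with $2p\equiv-1\bmod d$ and put $\ell=2p$. In the latter case $\left(\frac{-d}p\right)=\left(\frac pd\right)=\left(\frac{-2}d\right)=1$. So in both cases Lemma \ref{glue} applies with $w=1$, and Lemma \ref{tools}$(c)$ provides $u$.

The prime $p$ is required to lie in one reduced class modulo $8d'$. By Lemma \ref{conseq}$(a)$, a proportion $\gg1/\log d$ of the members of this class up to $(8d')^9$ are prime. Random sampling therefore finds $p$ after $O(\log d)$ trials on average.
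\end{proof}

\section{Example: computation of a representation}\label{S5}

We illustrate the arithmetic of the two stages with $n=2027$, ignoring the convention $h\ge64$. Here $\lfloor\sqrt n\rfloor=45$ and $n\equiv3\bmod4$, so the splitting is $(x,b)=(43,178)$. We have $Z(178)=\{9\}$. If some seed produces $z=9$, the first stage finds the prime $97=9^2+4^2$ and returns
\[
2027=43^2+9^2+9^2+4^2.
\]
Otherwise the second stage factors $178=2\cdot89$ and finds the admissible prime $\ell=17$. We can take $u=3$ and $w=61$, and then $v=11$. In a suitable orthonormal basis of $M_1$,
\[
f_0=(-3,12,5),\qquad f_1=(4,1,0),\qquad f_2=(1,-1,3),\qquad g=(-1,4,2),
\]
and the algorithm returns $2027=43^2+3^2+12^2+5^2$.

\end{document}
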